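\documentclass[12pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\h}{\mathbb H}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathbf}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\sltwo}{\mathrm{SL}_2(\Z)}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bbe}{\boldsymbol\beta}

\title[Pullbacks of individual Saito-Kurokawa lifts]{Pullbacks of individual Saito-Kurokawa lifts, their non-vanishing and a lower bound for the $L^2$-mass}
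\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F_f^\circ$ be the pullback to $\h\times\h$ of the Saito-Kurokawa lift of a newform $f$ of weight $2k$ and odd square-free level $N$. Suppose that $N=1$, or that $N$ has a prime factor at most $23$. We prove that $F_f^\circ$ vanishes for exactly three newforms, those with $(N,2k)=(1,18)$, $(1,26)$, $(3,6)$. This settles the non-vanishing conjecture of Liu and Young, and that of Anamby and Das for about $60\%$ of the levels. For each of the other $f$, some central value $L(f\otimes\sym^2g,\frac12)$ is non-zero. If $3p\mid N$ for a prime $5\le p\le 23$, we also show that the $L^2$-mass of $F_f^\circ$ is $\gg(\log kN)^{-1-\varepsilon}$ for every $f$. All results are unconditional.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Central $L$-values often arise as the spectral coefficients of an automorphic form restricted to a smaller group. The Gan-Gross-Prasad conjectures describe when one such coefficient is zero. They do not say whether the whole restriction can be zero, and for an individual form this is usually hard to decide. We study this problem for Saito-Kurokawa (SK) lifts.

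Let $k$ be odd, let $N$ be odd and square-free, and let $f\in S_{2k}^{new}(N)$ be a newform. Its SK lift $F_f$ is a Siegel cusp form of weight $k+1$ on $\Gamma_0^{(2)}(N)$. The pullback $F_f^\circ=F_f|_{\h\times\h}$ lies in $S_{k+1}(N)\otimes S_{k+1}(N)$. For $N=1$, Ichino \cite{Ich} expressed the squares of its spectral coefficients through the values $L(f\otimes\sym^2g,\frac12)$. Chen \cite{Che} and Pal and de Vera-Piquero \cite{PV} treated higher levels. Anamby and Das \cite{AD} completed the decomposition by accounting for all oldforms. As a result, the $L^2$-mass
\begin{equation}\label{mass}
N(F_f)=\frac{v_2\,\lan F_f^\circ,F_f^\circ\ran}{v_1^2\,\lan F_f,F_f\ran}
\end{equation}
is a sum of these central values with non-negative weights. Here $v_1,v_2$ are the covolumes of the modular groups of degree $1$ and $2$, and the inner products are normalized by the index.

If $S_{k+1}(N)=0$, then $F_f^\circ=0$ for a trivial reason. In level one this happens for $k+1=10$ and $14$. Liu and Young \cite[\S1.3]{LY} conjectured that $F_f^\circ\ne0$ for all $k+1\ge16$, and that $N(F_f)\to2$. Anamby and Das \cite[\S2.3]{AD} conjectured non-vanishing in square-free level. They also predicted an asymptotic formula for $N(F_f)$, whose main term lies between a constant and a power of $\log\log N$.

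For $k=1$, non-vanishing follows from a theorem of Arakawa and B\"ocherer \cite{AB}. For $k>1$, the unconditional results in the literature concern proportions and averages. Dimension counts give $F_f^\circ\neq0$ for about half of the eigenforms of level one \cite[Theorem~1.9]{LY}, and for more than $1/7$ of the newforms of prime level $p>5$ \cite[\S8.1]{AD}. The average of $N(F_f)$ is known in level one \cite{LY,BKY}. In level $N$, one has $\sum_fN(F_f)\gg_k1/N$ by \cite[\S8.3]{AD}. None of these says anything about a prescribed $f$.

\begin{ques}\label{qs}
Can $F_f^\circ$ vanish when $S_{k+1}(N)\neq0$? If it does not vanish, how small can its mass be?
\end{ques}

We answer the first part completely in level one and for a majority of the levels. We answer the second part, up to logarithms, for a positive proportion of the levels.

\section{Outline of the strategy and the main results}

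\subsection{Non-vanishing of the pullbacks}

\begin{thm}\label{thm:N}
Let $k$ be odd, and let $N$ be odd, square-free and divisible by a prime $p\le23$. For a newform $f\in S_{2k}^{new}(N)$, one has $F_f^\circ=0$ if and only if $(N,2k)=(3,6)$.
\end{thm}

These levels have density $1-\prod_{3\le p\le23}\frac p{p+1}=0.599\ldots$ among the odd square-free integers. The exception is forced by $S_4(3)=0$, and has to be excluded from the conjecture in \cite{AD}.

\begin{thm}\label{thm:1}
Let $k$ be odd and let $f\in S_{2k}(1)$ be a Hecke eigenform. Then $F_f^\circ=0$ if and only if $2k\in\{18,26\}$. Thus the non-vanishing conjecture of Liu and Young is true.
\end{thm}

Together with \cite{Ich} and \cite[Corollary~2.8]{AD}, this gives the following.

\begin{cor}
Let $f$ be as in either theorem, and suppose that $S_{k+1}(N)\neq0$. Then $L(f\otimes\sym^2g,\frac12)\neq0$ for some newform $g$ of weight $k+1$ and level dividing $N$.
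\end{cor}

\subsection{$L^2$-mass of the pullbacks}
Let $h$ be the form of weight $k+\frac12$ and $\phi$ the Jacobi form attached to $f$. Put $\phi^\circ(\tau)=\phi(\tau,0)$.

\begin{thm}\label{thm:mass}
Let $k$ be odd, and let $N$ be odd, square-free and divisible by $3p$ for a prime $5\le p\le23$. Then every newform $f\in S_{2k}^{new}(N)$ satisfies
\[
\lan\phi^\circ,\phi^\circ\ran\gg4^k\lan h,h\ran
\qquad\text{and}\qquad
N(F_f)\gg_\varepsilon(\log kN)^{-1-\varepsilon}.
\]
The first implied constant is absolute, and the second depends only on $\varepsilon>0$.
\end{thm}

\begin{rmk}
We do not treat levels $N>1$ whose prime factors all exceed $23$, and we do not prove an asymptotic formula for the mass. The bound $23$ is the range of the finite computation in Lemma~\ref{lem:table}. That computation can be attempted for any given prime, but we have no argument covering all primes.
\end{rmk}

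\subsection{The strategy}
The vanishing of $F_f^\circ$ is the linear system $\sum_rc(4n-r^2)=0$ in the Fourier coefficients $c(D)$ of $h$. It has half as many equations as unknowns, which is why dimension counts give only a proportion. In each case we find more equations.

\subsubsection{Step (i)} At a prime $p\mid N$, the coefficients $c(D)$ vanish on half of the non-zero classes modulo $p$. The resulting system is periodic and independent of $k$ and $N/p$. For $p\le23$ its formal solutions form a module of rank at most $2$. The Hecke relations at $2$ and $3$ then leave a single solution (Section~\ref{sec:AL}).

\subsubsection{Step (ii)} The same formal argument shows that a certain matrix of theta functions is generically non-degenerate. This bounds $h$ pointwise by translates of $\phi^\circ$, away from the cusp and finitely many points. The Hecke relation at $2$ handles the remaining regions (Section~\ref{sec:mass}). The use of Hecke recurrence to prevent concentration goes back to Rudnick and Sarnak \cite{RS} and, at the cusp, to Soundararajan \cite{Sou}.

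\subsubsection{Step (iii)} In level one there is no support condition, and we work $2$-adically. Modulo $2$, the operator $T(\ell^2)$ is the square of the integral weight operator $T_\ell$. The theory of Nicolas and Serre \cite{NS} then makes each $c(D)$ with $D$ odd a multiple of $c(3)$ or $c(7)$. The multiplier is a universal power series in $a_f(3)$, $a_f(5)$ and the weight (Section~\ref{sec:2adic}).

Reducing a residue class of coefficients modulo $2$ is also the basis of Jin's recent proof of Zagier's central period conjecture \cite{Jin}; see also \cite{Pro}. Jin's results include $c(3)\ne0$, and they relate ratios of twisted central values $2$-adically to Hecke eigenvalues. Our Proposition~\ref{prop:U} is a power series version of that principle.

\subsubsection{Step (iv)} The vanishing of $F_f^\circ$ becomes a system of $2$-adic analytic equations. We locate its solutions by interpolating between a few explicit eigenforms. A certain combination of coefficients must equal $2^{k-1}$, and we show that its valuation is at most $12$ (Section~\ref{sec:one}).

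\section{Notation and set-up}

Write $f=\sum a_f(n)q^n$ with $a_f(1)=1$. Let $h=\sum c(D)q^D\in S^+_{k+1/2}(4N)$ correspond to $f$, so that $c(D)=0$ unless $D\equiv0,3\bmod4$. We use the following results of Kohnen \cite{Ko1,Ko2}. For every prime $\ell\nmid N$, including $\ell=2$, and every $D\equiv0,3\bmod4$,
\begin{equation}\label{hecke}
c(\ell^2D)+\leg{-D}{\ell}\ell^{k-1}c(D)+\ell^{2k-1}c(D/\ell^2)=a_f(\ell)\,c(D).
\end{equation}
For $p\mid N$ one has $c(p^2D)=\pm p^{k-1}c(D)$, and there is a sign $\epsilon_p$ such that
\begin{equation}\label{AL}
c(D)=0\quad\text{whenever }\leg Dp=-\epsilon_p.
\end{equation}

The Jacobi form is $\phi=\sum c(4n-r^2)e(n\tau+rz)$. By \cite[\S6.1]{AD},
\begin{equation}\label{FJ}
F_f^\circ(\tau,\tau')=\sum_{m\ge1}\bigl(\phi^\circ|T(m)\bigr)(\tau)\,e(m\tau'),
\end{equation}
where $T(m)$ is the Hecke operator of level $N$. Hence $F_f^\circ=0$ if and only if $\phi^\circ=0$.

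Put $\theta(x)=\sum_{n\in\Z}x^{n^2}$, $\psi(x)=\sum_{n\ge0}x^{n(n+1)/2}$ and $S=\theta(x)/\psi(x^2)$. Write $S=\sum s_jx^j$ and $1/S=\sum t_jx^j$. Then
\begin{align*}
(s_0,\dots,s_{12})&=(1,2,-1,-2,3,2,-4,-4,5,8,-8,-10,11),\\
(t_0,\dots,t_6)&=(1,-2,5,-10,18,-32,55).
\end{align*}
We encode $h$ by the series $a=\sum a_nx^n$ and $b=\sum b_nx^n$, where
\begin{equation}\label{ab}
a_n=c(4n-1),\qquad b_n=-\tfrac12c(4n).
\end{equation}
With $x=e(\tau)$ we have $\phi^\circ=2\psi(x^2)a-2\theta(x)b$. Therefore
\begin{equation}\label{van}
F_f^\circ=0\iff\sum_{r\in\Z}c(4n-r^2)=0\ \text{ for all }n\iff a=Sb.
\end{equation}

\section{Non-vanishing in higher level}\label{sec:AL}

\subsection{The formal solutions}
For an odd prime $p$ and a sign $\epsilon$, let $K(p,\epsilon)$ be the space of $b\in\CC((x))$ such that, with $a=Sb$,
\begin{equation}\label{Kdef}
b_n=0\ \text{ if }\leg np=-\epsilon,\qquad a_n=0\ \text{ if }\leg{4n-1}p=-\epsilon.
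\end{equation}
Two theta series provide elements of these spaces:
\[
\mf b_1=\psi(x^2)=1+x^2+x^6+\cdots,\qquad
\mf b_2=\sum_{m\in\Z}(3m+1)x^{3m^2+2m}=1-2x+4x^5-5x^8+\cdots.
\]
We have $S\mf b_1=\theta(x)$. Two classical consequences of the quintuple product identity give
\[
\mf b_2=\prod_{n\ge1}\frac{(1-x^n)^2(1-x^{4n})^2}{1-x^{2n}},\qquad
S\mf b_2=\prod_{n\ge1}\frac{(1-x^{2n})^5}{(1-x^{4n})^2}=\sum_{m\in\Z}(6m+1)x^{3m^2+m}.
\]
Inspecting the exponents, we find that
\begin{equation}\label{exact}
\begin{aligned}
x^n\mf b_1&\in K(p,+)&&\text{if }4n\equiv1\bmod p,\\
x^n\mf b_1&\in K(3,-)&&\text{if }3\mid n,\\
x^n\mf b_2&\in K(p,\epsilon)&&\text{if }p\ge5,\ \leg3p=\epsilon,\ 3n\equiv1\bmod p.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:table}
Let $(p,\epsilon)$ and $r$ be as in the table below, and let $n\equiv r\bmod p$. If $b\in K(p,\epsilon)$ has order at least $n$, then $x^{-n}b$ is, modulo $x^p$, a linear combination of the series listed.
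\[
\begin{array}{c|c|l||c|c|l}
(p,\epsilon)&r&\text{series}&(p,\epsilon)&r&\text{series}\\ \hline
(3,+)&1&\mf b_1&(3,-)&0&\mf b_1\\
(5,+)&4&\mf b_1&(5,-)&2&\mf b_2\\
(7,+)&2&\mf b_1&(7,-)&5&\mf b_2\\
(11,+)&3&\mf b_1,\ x\mf b_2&(11,-)&10&\mf b_3\\
(13,+)&9&\mf b_2,\ x\mf b_1&(13,-)&2&\mf b_4,\ \mf b_5\\
(17,+)&13&\mf b_1,\ \mf b_6&(17,-)&6&\mf b_2\\
(19,+)&5&\mf b_1&(19,-)&13&\mf b_2,\ \mf b_7\\
(23,+)&6&\mf b_1,\ x^2\mf b_2&(23,-)&20&\mf b_8
\end{array}
\]
Here $\mf b_3,\dots,\mf b_8$ are fixed polynomials of the form
\begin{align*}
\mf b_3&=2+x+7x^3+O(x^7),&\mf b_6&=5x^2-10x^3+9x^4-18x^5+10x^6+O(x^8),\\
\mf b_4&=1-3x^4+4x^5+x^6-12x^9,&\mf b_7&=x^5+16x^6+18x^8+O(x^9),\\
\mf b_5&=x^3-2x^4+5x^5-x^6-9x^9,&\mf b_8&=20-9x+38x^2-20x^3+O(x^8).
\end{align*}
\end{lem}

\begin{proof}
Write $x^{-n}b=\sum y_ix^i$. In the range $0\le i,j<p$, the conditions \eqref{Kdef} say that $y_i=0$ for $i\notin I$, and that $\sum_{i\le j}s_{j-i}y_i=0$ for $j\in J$, with $I$ and $J$ as follows.
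{\small
\[
\begin{array}{c|l|l}
(p,\epsilon)&I&J\\ \hline
(3,\pm)&0,2&2\\
(5,+)&0,1,2&2,3\\
(5,-)&0,1,3&1,3\\
(7,+)&0,2,5,6&3,5,6\\
(7,-)&0,1,2,5&1,5,6\\
(11,+)&0,1,2,6,8,9&2,6,7,8,10\\
(11,-)&0,1,3,7,8,9&2,5,7,8,9\\
(13,+)&0,1,3,4,5,7,8&3,6,7,8,9,12\\
(13,-)&0,3,4,5,6,9,11&4,5,7,9,11,12\\
(17,+)&0,2,3,4,5,6,8,12,13&3,5,6,7,10,11,12,14\\
(17,-)&0,1,4,5,6,8,11,14,16&3,5,6,8,9,11,15,16\\
(19,+)&0,1,2,4,6,11,12,14,15,18&2,3,8,10,12,13,14,15,18\\
(19,-)&0,1,2,5,6,8,9,14,16,18&1,3,8,9,12,15,16,17,18\\
(23,+)&0,2,3,6,7,10,12,17,18,19,20,21&5,7,10,11,14,15,17,19,20,21,22\\
(23,-)&0,1,2,3,8,10,13,14,17,18,20,22&2,4,10,11,12,13,15,17,18,21,22
\end{array}
\]}%
In each row, subtract multiples of the solutions \eqref{exact} to clear their leading positions, and then solve the equations in increasing order of $j$. Only $s_0,\dots,s_{12}$ are needed.

For example, in the row $(7,-)$ we may assume $y_0=0$. The equations become $y_1=0$, $-2y_2+y_5=0$ and $3y_2+2y_5=0$, so $y=0$. In the row $(23,-)$, the equations $j=2,4$ give $y_2=y_0-2y_1$ and $y_3=-y_0$. The equations $j=10,11$ give $y_8-y_{10}=y_0-2y_1$ and $9y_0+20y_1=0$. Each later equation determines one further unknown.
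\end{proof}

\begin{lem}\label{lem:pattern}
Let $p\le23$, and let $b\in K(p,\epsilon)$ be non-zero of order $n_0$. Suppose that $b_n=0$ for all $n\le n_0+6$ with $n\equiv0,3\bmod4$. Then
\[
p\ge5,\qquad\leg3p=\epsilon,\qquad3n_0\equiv1\bmod p,\qquad n_0\equiv1\bmod4.
\]
\end{lem}

\begin{proof}
By hypothesis, no two non-zero coefficients with indices in $[n_0,n_0+6]$ are at distance $2$ or $6$. Apply Lemma~\ref{lem:table} with $n\le n_0<n+p$. The shifts of $\mf b_1$ are excluded at once, and so are $\mf b_3,\mf b_5,\mf b_6,\mf b_7,\mf b_8$. The following combinations are also excluded, for every $\mu$.
\begin{itemize}
\item For $\mf b_1+\mu x\mf b_2$, $\mf b_1+\mu\mf b_6$ and $\mf b_1+\mu x^2\mf b_2$, the coefficients of $(x^2,x^6)$ are $(1-2\mu,1+4\mu)$, $(1+5\mu,1+10\mu)$ and $(1+\mu,1)$. They never vanish together.
\item For $\mf b_4+\mu\mf b_5$, the coefficient of $x^6$ forces $\mu=1$. Then both $x^3$ and $x^5$ occur.
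\end{itemize}
In all remaining cases the leading term comes from a shift of $\mf b_2$, which gives the first three assertions. In these cases $b_{n_0+1}$ or $b_{n_0+5}$ is non-zero, so $n_0\equiv1\bmod4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:N}}
Let $p$ be the least prime factor of $N$, and suppose that $F_f^\circ=0$. By \eqref{AL} and \eqref{van}, the series $b$ of \eqref{ab} is a non-zero element of $K(p,\epsilon_p)$. Let $n_0\ge1$ be its order, and normalize $b_{n_0}=1$. The first non-zero coefficient of $h$ has index $D_0=4n_0-1$. By \eqref{hecke},
\begin{equation}\label{window}
c(\ell^2D)=0\qquad(\ell\nmid N,\quad D<D_0,\quad D\equiv0,3\bmod4).
\end{equation}
For $\ell=2$, this says that $b_n=0$ whenever $n<4n_0-1$ and $n\equiv0,3\bmod4$. Put $\lambda=a_f(2)$.

\emph{The case $n_0\ge3$.} Lemma~\ref{lem:pattern} applies. In particular $p\ge5$, so $3\nmid N$, and $n_0=5$ or $n_0\ge9$. The series $b'=b-x^{n_0}\mf b_2$ lies in $K(p,\epsilon_p)$. Since $x^{n_0}\mf b_2$ is supported on $n\equiv1,2\bmod4$, the series $b'$ has the same vanishing property as $b$. If its order $n_1$ is at most $4n_0-8$, the lemma gives $n_1\equiv n_0\bmod4p$, so $n_1\ge n_0+20$. Hence $b$ agrees with $x^{n_0}\mf b_2$ for $n\le\min(n_0+19,4n_0-8)$.

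In this range $c(D_0+\frac{m^2-1}3)\ne0$ whenever $3\nmid m$. For $m\le13$, the numbers $\frac{m^2-1}3$ are $0,1,5,8,16,21,33,40,56$, and they cover all classes modulo $9$. If $n_0\ge9$, we obtain $D\le D_0+56<9D_0$ with $9\mid D$ and $c(D)\ne0$. If $n_0=5$, then $D_0=19$ and $c(27)\ne0$. Both contradict \eqref{window} for $\ell=3$.

\emph{The case $n_0=2$.} By Lemma~\ref{lem:table}, $(p,\epsilon_p)$ is $(5,-)$, $(7,+)$ or $(13,-)$. The first two contradict $b_3=b_4=0$. In the third, $b\equiv x^2(\mf b_4+\mu\mf b_5)\bmod x^{15}$, so $c(7)=1$, $c(8)=-2$ and $c(11)=2$. The relations \eqref{hecke} for $\ell=2$ and $D=7,8,11$ read
\[
\lambda-2^{k-1}=-8-10\mu,\qquad\lambda=1-\mu,\qquad\lambda+2^{k-1}=12+9\mu.
\]
They give $\mu=-2$ and $2^{k-1}=-9$, which is absurd.

\emph{The case $n_0=1$.} Now $(p,\epsilon_p)=(3,+)$. By Lemma~\ref{lem:table} and \eqref{exact},
\[
b=x\,\psi(x^2)(1+g_1x^3+g_2x^6+\cdots),\qquad a=x\,\theta(x)(1+g_1x^3+g_2x^6+\cdots).
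\]
Thus $c(3)=1$, $c(7)=2$, $c(12)=-2$, $c(27)=g_2$ and $c(28)=-2-2g_2$. The relations for $\ell=2$ and $D=3,7$ give $\lambda=-2-2^{k-1}$ and $g_2=2^k+1$. Since $3\mid N$, we also have $g_2=\pm3^{k-1}$. Hence $k=3$ and $\lambda=-6$.

The space $S_6(3)$ is spanned by a newform $f'$, whose pullback vanishes because $S_4(3)=0$. The argument so far applies to $f'$. So the corresponding form $h'$ has $c(3)=1$, $\epsilon_3=+$ and eigenvalue $-6$ at $2$. The difference $h-h'$ satisfies \eqref{van}, \eqref{AL} at $3$, and \eqref{hecke} for $\ell=2$. If it were non-zero, its series $b$ would have order at least $4$, contradicting Lemma~\ref{lem:pattern} for $p=3$. So $h=h'$, and $f=f'$ by multiplicity one. \qed

\section{$L^2$-mass of the pullback}\label{sec:mass}

In this section $M=3p$ divides $N$, with $5\le p\le23$. There are finitely many triples $(M,\epsilon_3,\epsilon_p)$, so we may fix one.

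\subsection{A rigidity lemma}
Call $D$ \emph{admissible} if $D\equiv0,3\bmod4$, $\leg D3\ne-\epsilon_3$ and $\leg Dp\ne-\epsilon_p$. Let $\mc K$ be the space of series $\sum c(D)q^D\in\CC((q))$ that are supported on admissible $D$ and satisfy $\sum_rc(4n-r^2)=0$ for all $n$. Under \eqref{ab} it corresponds to $K(3,\epsilon_3)\cap K(p,\epsilon_p)$.

\begin{lem}\label{lem:rigid}
Let $h',h^{(3)},h^{(7)}\in\mc K$. Suppose that their coefficients satisfy $c'(4D)=c^{(j)}(D)$ for all $D\equiv j\bmod8$ and $j=3,7$. Then $h^{(3)}=h^{(7)}=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:table}, a non-zero element of $K(3,\epsilon_3)$ is a multiple of $x^{n_0}(1+x^2+O(x^3))$, with $n_0$ in a fixed class modulo $3$. In the rows for $p$, such a beginning occurs only if $\epsilon_p=+$ and $4n_0\equiv1\bmod p$. In that case $x^{n_0}\mf b_1$ lies in both spaces, so we can subtract it and repeat.

It follows that every element of $\mc K$ has the form $\theta(-q)g(q)$, with $g$ supported on a fixed class $D_0\bmod4M$. Here $D_0\equiv3\bmod4$ and $p\mid D_0$. In particular, $4D_0\equiv D_0\bmod M$.

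Let $g',g^{(3)},g^{(7)}$ correspond to the three given series. Let $g_i^{(j)}$ be the part of $g^{(j)}$ supported on $i\bmod8$, and put $\vartheta_i=\sum_{m\equiv i\,(8)}q^{m^2}$. The part of $h'$ supported on $12\bmod16$ equals $\vartheta_1g'_1+\vartheta_3g'_3$, where $g_1',g_3'$ are constant multiples of parts of $g'$. So the hypothesis reads
\[
\vartheta_1g_1'+\vartheta_3g_3'=\vartheta_0\cdot\bigl(g_3^{(3)}+g_7^{(7)}\bigr)(q^4)+\vartheta_4\cdot\bigl(g_7^{(3)}+g_3^{(7)}\bigr)(q^4).
\]
All four coefficients lie in $q^{D_0}\CC((q^M))$. It therefore suffices to show that $\vartheta_0,\vartheta_1,\vartheta_3,\vartheta_4$ are linearly independent over $\CC((q^M))$. Their orders are $0,1,9,16$, which are distinct modulo $M$ if $M\ge21$. For $M=15$, replace $\vartheta_4$ by $\vartheta_4-2q^{15}\vartheta_1$, whose order is $64\equiv4\bmod 15$.
\end{proof}

\subsection{Three mean value estimates}
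Write $y=\operatorname{Im}\tau$ and $q=e(\tau/4)$. For $j=0,1$, put
\[
h_j(\tau)=\sum_{D\equiv-j\,(4)}c(D)q^D,\qquad\theta_j(\tau)=\sum_{m\equiv j\,(2)}q^{m^2},
\]
so that $\phi^\circ=h_0\theta_0+h_1\theta_1$. Define
\[
\Phi_0=y^{k+1/2}|h_0|^2,\qquad\Phi=y^{k+1/2}\bigl(|h_0|^2+|h_1|^2\bigr),\qquad\Phi^\circ=y^{k+1}|\phi^\circ|^2.
\]
The functions $\Phi$ and $\Phi^\circ$ are $\Gamma_0(N)$-invariant (cf.\ \cite[\S5]{EZ}).

For a function $\Xi$ on $\h$ invariant under some congruence subgroup, let $\mc I(\Xi)$ be its mean value on the quotient. This does not depend on the subgroup, and it is unchanged when $\Xi$ is translated by an element of $\mathrm{GL}_2^+(\Q)$. No constant below depends on $k$, $N$ or $f$.

\begin{prop}\label{prop:bulk}
There is a set $\mc Z\subset\h$, consisting of finitely many $\sltwo$-orbits and depending only on $(M,\epsilon_3,\epsilon_p)$, with the following property. If $\mc C\subset\h\setminus\mc Z$ is $\sltwo$-invariant with compact quotient, then $\mc I(\Phi1_{\mc C})\ll_{\mc C}\mc I(\Phi^\circ)$.
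\end{prop}

\begin{proof}
For $Q\in\{8M,32M\}$, consider the vector and the matrix
\[
\mf h_Q(\tau)=\Bigl(\sum_{D\equiv\nu\,(Q)}c(D)q^D\Bigr)_\nu,\qquad
\Theta_Q(\tau)=\Bigl(\sum_{m^2\equiv\mu-\nu\,(Q)}q^{m^2}\Bigr)_{\mu,\nu}.
\]
Here $\nu$ runs over the admissible classes modulo $Q$, and $\mu$ over the classes divisible by $4$. Each entry of $\Theta_Q\mf h_Q$ is the part of $\phi^\circ$ in one residue class. It is thus bounded by $\sum_u|\phi^\circ(\tau+u)|$, where $u$ runs over $\frac1{8M}\Z/\Z$.

Let $V$ be the space of triples $\mf x=(\mf x',\mf x^{(3)},\mf x^{(7)})$, indexed by the admissible classes modulo $32M$, $8M$ and $8M$, such that $x'_{4\nu}=x^{(j)}_\nu$ for $\nu\equiv j\bmod8$. Define a linear map on $V$ by
\[
L(\tau)\mf x=\bigl(\Theta_{32M}(\tau/4)\mf x',\ \Theta_{8M}(\tau)\mf x^{(3)},\ \Theta_{8M}(\tau)\mf x^{(7)}\bigr).
\]
Regard $L$ as a matrix over $\CC((q^{1/4}))$. After scaling the equations and unknowns by powers of $q^{1/4}$, the system $L\mf x=0$ has coefficients in $\CC((q^{8M}))$. So its solution space is spanned by vectors with
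\[
x'_\nu\in q^{\nu/4}\CC((q^{8M})),\qquad x_\nu^{(j)}\in q^\nu\CC((q^{8M})).
\]
Such a vector is the decomposition into residue classes of a triple $h'(q^{1/4})$, $h^{(3)}(q)$, $h^{(7)}(q)$ as in Lemma~\ref{lem:rigid}. Hence each coordinate $x_\nu^{(j)}$ vanishes on $\ker L$, and so lies in the row space of $L$.

Let $r$ be the rank of $L$, and let $\delta$ be a non-zero $r\times r$ minor. By Cramer's rule, $\delta\,x_\nu^{(j)}$ is a linear combination of the entries of $L\mf x$. The coefficients are homogeneous polynomials of degree $r-1$ in the entries of $L$. Those entries are modular forms of weight $\frac12$ on a fixed congruence subgroup, so $\delta$ is a modular form of weight $r/2$. Let $\mc Z$ be the union of the $\sltwo$-orbits of its zeros. On $\mc C$ we have $y^{r/4}|\delta|\gg1$ and $y^{1/4}\|L\|\ll1$. Therefore
\[
\|\mf x^{(3)}\|+\|\mf x^{(7)}\|\ll_{\mc C}y^{1/4}\|L(\tau)\mf x\|\qquad(\tau\in\mc C,\ \mf x\in V).
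\]

Put $\lambda_\pm=a_f(2)\pm2^{k-1}$. By \eqref{hecke}, the triple $(\mf h_{32M}(\tau/4),\lambda_+\mf h_{8M}(\tau),\lambda_-\mf h_{8M}(\tau))$ lies in $V$. Dividing by $\max|\lambda_\pm|\ge2^{k-1}$, we obtain
\[
\Phi(\tau)\ll_{\mc C}\sum_u\bigl(\Phi^\circ(\tau+u)+\Phi^\circ(\tau/4+u)\bigr)\qquad(\tau\in\mc C).
\]
Now take mean values.
\end{proof}

The other two estimates rest on one inequality. By \eqref{hecke}, the numbers $c_m=2^{-m(k-1/2)}c(4^mD)$ satisfy $c_{m+1}-\tilde\lambda c_m+c_{m-1}=0$ for $m\ge1$. Here $\tilde\lambda=2^{1/2-k}a_f(2)$ lies in $[-2,2]$ by Deligne's bound. So for each $n\ge1$, the number $c_0$ is a combination of $c_n$ and $c_{n+1}$, with coefficients independent of $D$ and bounded by $n+1$. Moreover, for $m\ge1$,
\[
\sum_{D\equiv-j\,(4)}c(4^mD)q^D=4^{-m}\sum_{b=1}^{4^m}e(jb/4)\,h_0(g_{m,b}\tau),\qquad g_{m,b}\tau=\frac{\tau+b}{4^m}.
\]
It follows that
\begin{equation}\label{recur}
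\Phi(\tau)^{1/2}\le2(n+1)\sum_{m\in\{n,n+1\}}2^{-m}\sum_{b=1}^{4^m}\Phi_0(g_{m,b}\tau)^{1/2}.
\end{equation}

\begin{lem}\label{lem:cusp}
Let $\mc U_T=\sltwo\cdot\{y>T\}$ and $\varepsilon>0$. If $T$ is large in terms of $\varepsilon$, then $\mc I(\Phi1_{\mc U_T})\ll\mc I(\Phi^\circ)+\varepsilon\,\mc I(\Phi)$, with an absolute implied constant.
\end{lem}

\begin{proof}
The functions $y^{1/4}|\theta_j|$ are $\Gamma(4)$-invariant. For large $T$, on the set $\Gamma(4)\cdot\{y>T/16\}$ we therefore have $y^{1/4}|\theta_0|\ge1$ and $|\theta_1/\theta_0|^2\le\varepsilon$. Hence $\Phi_0\le2\Phi^\circ+2\varepsilon\Phi$ on that set.

For $m\le2$, each $g_{m,b}$ maps $\mc U'=\Gamma(64)\cdot\{y>T\}$ into it. So \eqref{recur} with $n=1$ gives the bound with $\mc U'$ in place of $\mc U_T$. Since $N$ is odd, $\mc U_T$ is the union of boundedly many $\Gamma_0(N)$-translates of $\mc U'$.
\end{proof}

\begin{lem}\label{lem:atoms}
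Let $\mc Z_\rho$ be the open hyperbolic $\rho$-neighbourhood of $\mc Z$. For a suitable fixed $\rho>0$, one has $\mc I(\Phi)\ll\mc I(\Phi1_{\h\setminus\mc Z_\rho})$.
\end{lem}

\begin{proof}
Let $\mc G_m$ be the set of primitive integral matrices of determinant $4^m$, modulo $\sltwo$ on the left. It has $\frac324^m$ elements. For $z\in\mc Z$, only $O(m)$ elements $g\in\mc G_m$ satisfy $gz\in\mc Z$. Indeed, the homomorphisms between two complex elliptic curves form a lattice of rank at most $2$, whose degree form represents $4^m$ only $O(m)$ times. Fix $n$. If $\rho$ is small in terms of $n$, the same count holds with $\mc Z_\rho$ in place of $\mc Z$, for $m\in\{n,n+1\}$.

Write $\chi=1_{\mc Z_\rho}$. For $\tau\in\mc Z_\rho$, split the sum in \eqref{recur} according to whether $g_{m,b}\tau\in\mc Z_\rho$. Apply Cauchy's inequality to each part and take mean values. After the substitution $\tau'=g_{m,b}\tau$, this gives
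\[
\mc I(\Phi\chi)\le C_n\,\mc I\bigl(\Phi(1-\chi)\bigr)+Cn^3\sum_{m\in\{n,n+1\}}\mc I\bigl(\Phi(\tau')\chi(\tau')\chi(4^m\tau')\bigr),
\]
with $C$ independent of $n$. In the last term, replace $\tau'$ by $\gamma\tau'$ and average over $\gamma\in\Gamma_0(4^mN)\backslash\Gamma_0(N)$. The function $\Phi\chi$ is unchanged, while $4^m\gamma\tau'$ runs over $\mc G_m\tau'$. So that term is $\ll n^44^{-n}\mc I(\Phi)$. Choose $n$ so that it is at most $\frac12\mc I(\Phi)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mass}}
Fix $\rho$ as in Lemma~\ref{lem:atoms}. Then $\h\setminus\mc Z_\rho$ is covered by $\mc U_T$ and a set $\mc C$ as in Proposition~\ref{prop:bulk}. Taking $\varepsilon$ small in Lemma~\ref{lem:cusp}, we get $\mc I(\Phi)\ll\mc I(\Phi^\circ)$. Since $h(\tau/4)=h_0(\tau)+h_1(\tau)$, we also have $4^k\lan h,h\ran\ll\mc I(\Phi)$. This proves the first bound.

For the second, apply the Rankin-Selberg formula to \eqref{FJ} in the variable $\tau'$, and keep only the $m$ prime to $N$. This gives
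\[
\lan F_f^\circ,F_f^\circ\ran\gg\frac{k!}{(4\pi)^k}\operatorname*{Res}_{s=1}\sum_{(m,N)=1}\frac{\|\phi^\circ|T(m)\|^2}{m^{k+s}}.
\]
Decompose $\phi^\circ$ orthogonally according to the newforms $g$ of level dividing $N$. The component attached to $g$ contributes its squared norm times
\[
\prod_{\ell\mid N}(1-\ell^{-1})\cdot\frac{L^{(N)}(\sym^2g,1)}{\zeta^{(N)}(2)},
\]
where the superscript removes the Euler factors at $N$. As $g$ has square-free level, it is not dihedral, and $L(\sym^2g,1)\gg1/\log kN$ by the appendix to \cite{HL}. The Euler factors at $N$ cost a bounded power of $\log\log N$. Hence
\[
\lan F_f^\circ,F_f^\circ\ran\gg_\varepsilon k!\,\pi^{-k}(\log kN)^{-1-\varepsilon}\lan h,h\ran.
\]
The relation between Petersson norms recorded in \cite[\S7.1]{AD} has the shape
\[
\lan F_f,F_f\ran\asymp k!\,\pi^{-k}L(f,\tfrac32)\,\lan h,h\ran\prod_{\ell\mid N}\bigl(1+O(\ell^{-1})\bigr).
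\]
Since $L(f,\frac32)\ll1$, inserting both estimates in \eqref{mass} completes the proof. \qed

\section{Fourier coefficients as $2$-adic functions of the eigenvalues}\label{sec:2adic}

From now on $N=1$, and $k\ge3$ is odd. Fix an embedding $\overline\Q\subset\overline\Q_2$ and the valuation $v$ with $v(2)=1$. Congruences are taken in the ring of integers $\mc O$ of a sufficiently large finite extension of $\Q_2$. Put
\[
\Lambda=\Z_2[[W]],\qquad R=\Lambda[[X,Y]],\qquad w_k=3^{k-1}-1.
\]
For odd $d=\pm3^e$ with $e\in\Z_2$, put $[d]=(1+W)^e\in\Lambda$. Its value at $w_k$ is $d^{k-1}$.

\subsection{The spaces $\mc S_k$}
Let $\theta=\theta(q)$, and put
\[
\vartheta=\sum_{r>0\text{ odd}}q^{r^2},\qquad u=\theta^{-4}\sum_{n\text{ odd}}\sigma_1(n)q^n.
\]
Both reduce modulo $2$ to the discriminant $\Delta\in\F_2[[q]]$. The space $M_{k+1/2}(4)$ has the basis $\theta^{2k+1}u^n$ with $4n\le2k+1$. Define $\mc S_k=\theta^{2k+1}\Z_2\lan u\ran$, where $\Z_2\lan u\ran$ is the ring of power series whose coefficients tend to $0$. This is a closed saturated submodule of $\Z_2[[q]]$, with reduction $\F_2[\Delta]$. For odd $\ell$, let $T(\ell^2)$ act by the left side of \eqref{hecke}.

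\begin{lem}\label{lem:S}
The space $\mc S_k$ is stable under the $T(\ell^2)$, and under projection to any class of exponents modulo $8$. If $h\in M_{k+1/2}(4)$ has integral coefficients, then $q\,dh/dq\in\mc S_{k+2}$.
\end{lem}

\begin{proof}
The series $\theta^{2k+1}u^n$ is the limit of the classical forms $\theta^{2k'+1}u^n$ with $k'=k+2^j$, and the Hecke operators converge as well. This gives the first assertion.

Put $y=\vartheta/\theta$, so that $\theta(-q)=\theta\cdot(1-4y)$ and $\theta(q^4)=\theta\cdot(1-2y)$. Jacobi's identities read
\[
16u=1-(1-4y)^4,\qquad\theta(-q^4)^4=\theta(q^4)^4-16\vartheta^4.
\]
The first shows that $\Z_2\lan u\ran=\Z_2\lan y\ran$. Since $(1-16z)^{1/4}\in1+4z\Z_2\lan z\ran$, the second shows that
\[
\theta(q^{16})=\tfrac12\bigl(\theta(q^4)+\theta(-q^4)\bigr)\in\theta\cdot(1+2\Z_2\lan y\ran).
\]
So the series $\vartheta^n\theta(q^{16})^{2k+1-n}$ form a topological basis of $\mc S_k$. Each is supported on one class modulo $8$.

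Finally, $q\,dh/dq-\frac{2k+1}{24}E_2h$ lies in $M_{k+5/2}(4)$. By \cite[\S2.1]{Ser}, $E_2$ is a $2$-adic limit of level one forms whose weights tend to $2$. So $E_2\in\theta^4\Z_2\lan u\ran$.
\end{proof}

\subsection{The universal coefficients}
Let $0\ne h=\sum c(D)q^D\in\mc S_k\otimes\mc O$ be an eigenform of $T(9)$ and $T(25)$, with eigenvalues $\lambda_3$ and $\lambda_5$. We attach to it the point
\[
P(h)=(\xi,\eta,w_k),\qquad\xi=\lambda_3-1-3^{2k-1},\quad\eta=\lambda_5-1-5^{2k-1}.
\]

\begin{prop}\label{prop:U}
Let $j\in\{3,7\}$. For $D\equiv j\bmod8$ there are series $U_D\in R$, with $U_j=1$, having the following properties.
\begin{enumerate}
\item For all $k$ and all $h$ as above, $v(\xi)$ and $v(\eta)$ are positive, and $c(D)=U_D(P(h))\,c(j)$.
\item Let $j=3$, and suppose that an integral linear form $\sum l_Dc(D)$ vanishes modulo $2$ on $\Delta^{11}$ and $\Delta^{19}$. Then the coefficients of the monomials $X$ and $Y$ in $\sum l_DU_D$ are even.
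\end{enumerate}
\end{prop}

\begin{proof}
Let $\mc F_i$ be the $\F_2$-span of the $\Delta^n$ with $n\equiv i\bmod8$, and let $\mc F=\mc F_1\oplus\mc F_3\oplus\mc F_5\oplus\mc F_7$. We use three facts about the integral weight operators $T_\ell$ on $\mc F$ \cite[\S2.3, Corollaire~5.3, Th\'eor\`eme~5.1]{NS}:
\begin{itemize}
\item each $T_\ell$ lowers the degree in $\Delta$;
\item the common kernel of $T_3$ and $T_5$ is $\F_2\Delta$;
\item any product of four operators $T_\ell$ kills $\Delta^{11}$ and $\Delta^{19}$.
\end{itemize}
It follows that the common kernel of $T_3^2$ and $T_5^2$ has dimension at most $4$. These two operators preserve each $\mc F_i$, so they kill $\Delta,\Delta^3,\Delta^5,\Delta^7$. Hence their common kernel on $\mc F_j$ is $\F_2\Delta^j$.

On $q$-expansions one checks that $T(\ell^2)\equiv T_\ell^2\bmod2$. Since $T_\ell$ is locally nilpotent on $\F_2[\Delta]$, the numbers $\xi$ and $\eta$ have positive valuation.

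Next we let the weight vary. The series $\mc E=\sum_{n\text{ odd}}\sum_{d\mid n}d^{-1}[d]q^n$ specializes at $w_k$ to a form in $M_{k-1}(\Gamma_0(4))$. It reduces to $\Delta$ modulo $\mathfrak m=(2,W)$. For $n\equiv j\bmod8$, let $e_n=q^n+\cdots$ be the part of $\mc E\theta^3u^{n-1}$ supported on $j\bmod8$. Then $e_n\equiv\Delta^n\bmod\mathfrak m$. By Lemma~\ref{lem:S}, the $e_n(w_k)$ form a topological basis of the part of $\mc S_k$ supported on $j\bmod 8$.

Define $T(\ell^2)$ on $\Lambda[[q]]$ by writing $[\ell]$ for $\ell^{k-1}$. Let $X$ and $Y$ act as
\[
T(9)-1-3[3]^2\qquad\text{and}\qquad T(25)-1-5[5]^2.
\]
Expand $Xe_n=\sum_mx_{nm}e_m$ with $x_{nm}\in\Lambda$. For every $k$ we have $x_{nm}(w_k)\to0$ as $m\to\infty$. Any limit point of $(x_{nm})_m$ in the compact ring $\Lambda$ thus has infinitely many zeros, and so $x_{nm}\to0$. The same holds for $Y$. Therefore $X$ and $Y$ act on the $\mathfrak m$-adic completion $\mc M$ of $\bigoplus\Lambda e_n$, and on $\mc M^*=\operatorname{Hom}_\Lambda(\mc M,\Lambda)$.

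Let $\mathsf c_D\in\mc M^*$ be the $D$-th coefficient. The space $\mc M^*/\mathfrak m\mc M^*$ is the linear dual of $\mc M/\mathfrak m\mc M=\mc F_j$. On $\mc F_j$, the map $g\mapsto(\mathsf c_j(g),Xg,Yg)$ is injective, so its transpose is surjective. With $\mathfrak M=(2,W,X,Y)$, this means that
\[
\mc M^*=\Lambda\mathsf c_j+\mathfrak M\mc M^*.
\]
Iterating, we find $U_{D,i}\in\mathfrak M^i$ such that $\mathsf c_D-\sum_{i<n}U_{D,i}\mathsf c_j\in\mathfrak M^n\mc M^*$ for all $n$. Put $U_D=\sum_iU_{D,i}$. Specialize at $w_k$, evaluate on the part of $h$ supported on $j\bmod8$, and let $n\to\infty$. This gives (1).

For (2), let $u_1,u_2$ be the two coefficients in question, and let $g$ lie in the span of $\Delta^{11}$ and $\Delta^{19}$. Then $\mathsf c_3(g)=0$ and $(X,Y)^2g=0$. So the hypothesis says that $u_1\mathsf c_3(Xg)+u_2\mathsf c_3(Yg)=0$ in $\F_2$. Both $Xg$ and $Yg$ lie in $\F_2\Delta^3$, and they vanish together only for $g=0$. Hence $g\mapsto(\mathsf c_3(Xg),\mathsf c_3(Yg))$ is onto $\F_2^2$, and $u_1,u_2$ are even.
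\end{proof}

\section{Non-vanishing in level one}\label{sec:one}

\subsection{The equations}
For odd $n$, define elements of $R$ by
\[
\alpha_n=\sum_{\substack{0\le i<n\\ i\text{ even}}}t_iU_{4(n-i)-1},\qquad
\beta_n=\sum_{\substack{0\le i<n\\ i\text{ odd}}}t_iU_{4(n-i)-1}.
\]
If \eqref{van} holds, then $b_n=\alpha_nc(3)+\beta_nc(7)$ at the point $P(h)$. Put $z=x^2$ and $A_j=\sum_iU_{8i+j}z^i$. Since $1/S=\psi(z)(\theta(z^2)-2x\psi(z^4))/\theta(-z)^2$, we have
\begin{equation}\label{gen}
\sum_i\alpha_{2i+1}z^i=\frac{\psi(z)\theta(z^2)}{\theta(-z)^2}A_3,\qquad
\sum_i\beta_{2i+1}z^i=-2z\,\frac{\psi(z)\psi(z^4)}{\theta(-z)^2}A_7.
\end{equation}
In particular, $\beta_n\in2R$ and $\beta_3=-2$. We also put
\begin{gather*}
\gamma_1=U_{15}+1,\qquad\gamma_2=U_{31}+U_{23}+1,\qquad B=\beta_7-\alpha_3-\gamma_2,\\
\bal=\bigl(\alpha_9-1-[3]-3[3]^2,\ \alpha_{25}-1+[5]-5[5]^2\bigr),\qquad\bbe=(\beta_9,\beta_{25}).
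\end{gather*}
For a point $P=(\xi,\eta,w)$ and a number $c$, let
\[
\mf E(P,c)=(\xi,\eta)-\bal(P)-c\,\bbe(P),\qquad\mc Q(P,c)=2c^2+B(P)c+\alpha_7(P).
\]

\begin{lem}\label{lem:eq}
Let $f\in S_{2k}(1)$ be an eigenform with $F_f^\circ=0$. Then $c(3)\ne0$. With $P=P(h)$ and $c=c(7)/c(3)$, one has
\begin{equation}\label{eqs}
\gamma_1(P)\,c=-2^{k-1},\qquad\gamma_2(P)=2^{k-1},\qquad\mc Q(P,c)=0,\qquad\mf E(P,c)=0.
\end{equation}
\end{lem}

\begin{proof}
Put $\lambda=a_f(2)$. By \eqref{hecke},
\begin{align*}
c(12)&=(\lambda+2^{k-1})c(3),&c(16)&=\lambda c(4),\\
c(28)&=(\lambda-2^{k-1})c(7),&c(32)&=\lambda c(8).
\end{align*}
If $c(3)=0$, then $0=c(12)=-2b_3=4c(7)$. Proposition~\ref{prop:U} and \eqref{van} would then give $h=0$. So we may take $c(3)=1$.

Substitute the four relations into $\sum_rc(4n-r^2)=0$ for $n=4,8$, and use the cases $n=1,2$. The result is
\[
c(15)+c(7)=-2^{k-1},\qquad c(31)+c(23)+c(7)=2^{k-1}c(7).
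\]
The first identity says that $\gamma_1c=-2^{k-1}$. So $c\ne0$, and the second gives $\gamma_2=2^{k-1}$. Eliminating $\lambda$ from $c(12)$ and $c(28)$ gives $b_7=(b_3+2^{k-1})c$, which is $\mc Q=0$. Finally, \eqref{hecke} for $D=4$ and $\ell=3,5$ gives $b_9=\lambda_3+3^{k-1}$ and $b_{25}=\lambda_5-5^{k-1}$, which is $\mf E=0$.
\end{proof}

\subsection{Some explicit eigenforms}
We use the Jacobi forms $E_{k+1,1}$, $\phi_{10}=\phi_{10,1}$ and $\phi_{14}=E_4\phi_{10}$ of \cite{EZ}, identified with forms of half-integral weight. The Eisenstein series gives the point $P_k^E=(0,0,w_k)$. Let $P_9=(\xi_9,\eta_9,w_9)$ and $P_{13}=(\xi_{13},\eta_{13},w_{13})$ be the points of $\phi_{10}$ and $\phi_{14}$. Their eigenvalues $(\lambda_3,\lambda_5)$ are $(-4284,-1025850)$ and $(-195804,-741989850)$. Hence
\begin{equation}\label{vals}
v(\xi_9)=v(\xi_{13})=7,\qquad v(\eta_9)=v(\eta_{13})=9.
\end{equation}
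Note also that $v(w_k-w_{k'})=v(k-k')+2$.

Write $\psi=\psi(z)$, and split $\theta(x)^4=G+8H$ into its even and odd parts:
\[
G=1+24z+24z^2+96z^3+\cdots\equiv1\bmod8,\qquad H=x\psi^4.
\]
Then $E_4=G^2+240GH+2112H^2$. The standard expressions of the following forms in theta constants give their odd parts.
\[
\begin{array}{c|l|l}
&\psi^{-3}\sum_ic(4i+3)x^i&A_7\\ \hline
E_{4,1}&8(7G+72H)&1+7z+21z^2+42z^3+\cdots\\
E_{6,1}&-8(11G^2+528GH+3264H^2)&1+31z+213z^2+810z^3+\cdots\\
\phi_{10}&(G+8H)(G-8H)^3&1+15z-171z^2+426z^3+\cdots
\end{array}
\]
Since $S_{10}(1)=S_{14}(1)=0$, the pairs $(P_9,-16)$ and $(P_{13},224)$ satisfy \eqref{eqs}. We have $A_3(P_9)=1+99z-253z^2-4284z^3+\cdots$, and so
\begin{equation}\label{B9}
B(P_9)=-200,\qquad\alpha_7(P_9)=-3712.
\end{equation}

For $k=13$ the plus space is spanned by $\phi_{14}$ and $E_4^2E_{6,1}$. The normalized part of either form in the class $7\bmod8$ is
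\begin{equation}\label{wt13}
\psi^7G\,(G^4+\kappa_1G^2H^2+\kappa_2H^4).
\end{equation}
Multiplying out, one finds
\[
(\kappa_1,\kappa_2)=\Bigl(-\frac{2^{10}}7,\ \frac{9\cdot2^{12}}7\Bigr)\quad\text{and}\quad\Bigl(\frac{7383\cdot2^7}{121},\ \frac{28809\cdot2^{12}}{121}\Bigr),
\]
respectively. If $A_7$ has the form \eqref{wt13}, then
\begin{equation}\label{gam13}
\gamma_1=128+\kappa_1,\qquad\gamma_2=49\cdot2^{12}+3072\kappa_1+48\kappa_2.
\end{equation}

\subsection{Two lemmas}
Let $J$ be the Jacobian matrix of $\bal$ with respect to $(X,Y)$.

\begin{lem}\label{lem:ab}
\begin{enumerate}
\item The entries of $J$ lie in the maximal ideal of $R$.
\item $\bbe(P_{13})\equiv(32,128)\bmod256$.
\item $J_{21}(P_9)=\partial_X\alpha_{25}(P_9)\equiv0\bmod8$.
\item $\mf E(P_3^E,8)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $1/S\equiv\psi(x^2)\bmod2$. So modulo $2$, the linear form defining $\alpha_n$ sends $g$ to the coefficient of $q^{4n}$ in $\Delta g$. The series $\Delta^{12}$ and $\Delta^{20}$ are supported on $12$ and $20\bmod32$, whereas $36\equiv100\equiv4\bmod32$. Now apply Proposition~\ref{prop:U}(2).

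(2) By \eqref{wt13}, modulo $(2^7,z^{12})$ we have
\[
\psi A_7(P_{13})\equiv\psi^8G^5\equiv1+84z^2+22z^4+104z^6+61z^8+60z^{10}.
\]
The odd part of $\psi(z^4)/\theta(-z)^2$ is
\[
4(z+8z^3+43z^5+184z^7+675z^9+2216z^{11}+\cdots).
\]
Read off the coefficients of $z^3$ and $z^{11}$ in the product, and use \eqref{gen}.

(3) For $k=9$ the plus space is spanned by $\phi_{10}$ and $E_4E_{6,1}$. It follows that
\[
A_3(P_9)-A_3(P_9^E)=\mu\,\psi^3H^2(1197G^2+54208H^2)
\]
for some $\mu$. Since $P_9\equiv P_9^E\bmod2^7$, we have $2^7\mid\mu$. Modulo $2^{11}$, the right side is thus $1197\mu\,z\psi^{11}$.

The identities $\psi(z)^2=\theta(z)\psi(z^2)$ and $\theta(z)\theta(-z)=\theta(-z^2)^2$ show that $\psi^{12}\theta(z^2)/\theta(-z)^2$ is $\theta(z)^8$ times an even series. As $\theta^8\equiv1\bmod16$, its coefficient of $z^{11}$ is divisible by $16$. So \eqref{gen} gives $\alpha_{25}(P_9)\equiv\alpha_{25}(P_9^E)\bmod2^{11}$. By Taylor's formula, $J_{21}\xi_9+J_{22}\eta_9\equiv0\bmod2^{11}$ at $P_9$. The claim follows from (1) and \eqref{vals}.

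(4) At $P_3^E$ we have $A_3+8xA_7=\psi^3\theta(x)^4$. So $\alpha_n+8\beta_n$ is the coefficient of $x^n$ in $\theta(x)^3\sum_{m\text{ odd}}\sigma_1(m)x^m$. For $n=9$ and $25$, these coefficients are $253=1+3^2+3^5$ and $3101=1-5^2+5^5$.
\end{proof}

\begin{lem}\label{lem:Omega}
Let $\Omega=\gamma_2-\gamma_1^2$. Let $P=(\xi,\eta,w_k)$ with $k\equiv5\bmod8$, $v(\xi)\ge7$ and $v(\eta)\ge9$. Then $v(\Omega(P))\ge12$. Equality holds if $k\equiv13\bmod32$ and $v(\eta+4\xi)\ge10$.
\end{lem}

\begin{proof}
By \eqref{gam13}, $\gamma_1(P_{13})=-2^7/7$ and $v(\Omega(P_{13}))=12$. The series $A_7(P^E_{13})$ is an affine combination of the two series \eqref{wt13}. It is congruent to $A_7(P_{13})$ modulo $2^7$, while the two values of $\kappa_1$ differ by $2^7$ times a unit. So the combination has integral coefficients, and \eqref{gam13} gives $v(\Omega(P_{13}^E))=12$.

The table shows that $\Omega(P_3^E)=\Omega(P_5^E)=0$. Hence $\Omega(0,0,W)=(W-w_3)(W-w_5)\,\omega(W)$ with $\omega\in\Lambda$, and $v(\omega(w_{13}))=12-3-5=4$. For $k\equiv5\bmod8$ it follows that
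\begin{equation}\label{OmE}
v(\Omega(P_k^E))=7+v(w_k-w_5)\ge12,
\end{equation}
with equality if $k\equiv13\bmod16$.

Let $\Omega_X,\Omega_Y\in\Z_2$ be the partial derivatives of $\Omega$ at $P_{13}^E$. We have $\Omega(P_{13})\equiv\Omega(P_{13}^E)\bmod2^{13}$. With \eqref{vals}, this gives $\Omega_X\equiv4u_1\Omega_Y\bmod64$ for a unit $u_1$.

A second relation comes from applying $q\,d/dq$ to $E_{4,1}$. By Lemma~\ref{lem:S}, the result is an eigenform in $\mc S_5$, with eigenvalues $\ell^2(1+\ell^5)$. Its point is $(-2^4\cdot1093,\,-2^5\cdot58593,\,w_5)$. Its series $A_7$ is $1+15z+69z^2+186z^3+\cdots$, so $\Omega$ vanishes at this point. Compare with $P_5^E$, which is congruent to $P_{13}^E$ modulo $32$. We get $\Omega_X\equiv2u_2\Omega_Y\bmod16$ for a unit $u_2$.

Together, the two relations give $8\mid\Omega_Y$ and $\Omega_X\equiv4\Omega_Y\bmod64$. Therefore
\[
\Omega(P)\equiv\Omega(P_k^E)+\Omega_Y\cdot(\eta+4\xi)\mod\bigl(2^{13},\,2^7(w_k-w_{13})\bigr).
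\]
Both assertions now follow from \eqref{OmE}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
We use two simple principles.

\emph{Comparison.} Suppose that $\mf E(P,c)=0$ and $v(c)>-1$. By Lemma~\ref{lem:ab}(1) and $\bbe\in2R^2$, the series $\mf E(\cdot,c)$ is integral, and its Jacobian in $(X,Y)$ is the identity modulo the maximal ideal. So for any pair $(P',c')$, with $w$ and $w'$ the last coordinates of $P$ and $P'$,
\begin{equation}\label{compare}
P\equiv P'\mod\bigl(w-w',\ \mf E(P',c'),\ (c-c')\bbe(P')\bigr).
\end{equation}

\emph{Interpolation.} Let $Z_0,Z_1$ be two pairs $(P,c)$ with coordinates in $2\Z_2$, congruent modulo $2^j$. Let $\sigma\in\Z_2$ and $\Xi\in R[c]$. Expanding in powers of $\sigma$ gives
\begin{equation}\label{interp}
\Xi\bigl((1-\sigma)Z_0+\sigma Z_1\bigr)\equiv(1-\sigma)\,\Xi(Z_0)+\sigma\,\Xi(Z_1)\mod2^{2j}\sigma(\sigma-1).
\end{equation}

Now suppose that $F_f^\circ=0$ and $k\ne9,13$. Then $k=11$ or $k\ge15$. Let $P=(\xi,\eta,w_k)$ and $c$ be as in Lemma~\ref{lem:eq}.

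By \eqref{B9}, $B$ lies in the maximal ideal of $R$. So $\mc Q(P,c)=0$ gives $v(c)>-1$. Apply \eqref{compare} to $(P_{13},224)$. By Lemma~\ref{lem:ab}(2), we get $P\equiv P_{13}\equiv P_9\bmod8$. Thus $8$ divides $B(P)$ and $\alpha_7(P)$, and $\mc Q(P,c)=0$ now gives $v(c)\ge1$.

\subsubsection{The case $k\equiv3\bmod4$}
Put $\sigma=(w_k-w_3)/(w_{13}-w_3)\in2\Z_2$, and let
\[
(P',c')=(1-\sigma)(P_3^E,8)+\sigma(P_{13},224).
\]
The last coordinate of $P'$ is $w_k$, and $8\mid c'$. By \eqref{interp} and Lemma~\ref{lem:ab}(4), $\mf E(P',c')\equiv0\bmod2^7$. Also $\bbe(P')\equiv\bbe(P_{13})\equiv0\bmod16$.

So \eqref{compare} gives $P\equiv P'\equiv P_3^E\bmod16$. Hence $v(\gamma_1(P))=3$, and $v(c)=k-4\ge3$ by \eqref{eqs}. With this information, \eqref{compare} improves to $P\equiv P'\bmod2^7$. By \eqref{interp},
\[
2^{k-1}=\gamma_2(P)\equiv(1-\sigma)2^6+\sigma2^{12}\equiv2^6\bmod2^7.
\]
This contradicts $k\ge11$.

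\subsubsection{The case $k\equiv1\bmod4$}
Here $k\ge17$. Put $\sigma=(w_k-w_{13})/(w_9-w_{13})\in\Z_2$, so that $v(\sigma)=v(k-13)-2$. Let
\[
(P',c')=(1-\sigma)(P_{13},224)+\sigma(P_9,-16),\qquad\delta=c-c',\qquad\Pi=2^8\sigma(\sigma-1).
\]
Then $c'=224-240\sigma$ and $v(\Pi)\ge9$. By \eqref{interp}, both $\mf E$ and $\mc Q$ vanish at $(P',c')$ modulo $\Pi$. Since $P'\equiv P_{13}\equiv P_9\bmod16$, we have $32\mid\bbe(P')$ and $B(P')\equiv8\bmod16$. So \eqref{compare} gives
\begin{equation}\label{PP}
P\equiv P'\mod(\Pi,32\delta).
\end{equation}
Now $\mc Q(P',c)-\mc Q(P',c')=\delta(2\delta+4c'+B(P'))$. Combining this with \eqref{PP} and $\mc Q(P,c)=0$, we find
\begin{equation}\label{quad}
\delta(2\delta+8u_0)\equiv0\bmod\Pi\qquad\text{for a unit }u_0.
\end{equation}
In particular $v(\delta)\ge2$, and so $P\equiv P'\bmod2^7$. By \eqref{interp}, $\gamma_1(P)\equiv16\sigma\bmod2^7$. There are three possibilities.

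\emph{(a) $v(\sigma)=0$ or $2$.} Then $v(\gamma_1(P))\le6$, so $v(c)\ge10$ by \eqref{eqs}. Hence $v(\delta)=v(c')\in\{4,5\}$. The left side of \eqref{quad} has valuation $7$ or $8$, which is impossible.

\emph{(b) $v(\sigma)=1$.} Then $v(\gamma_1(P))=5$ and $k\equiv5\bmod8$. As in (a), $v(c)\ge10$, so $v(\delta)\ge4$. By \eqref{PP} and \eqref{vals}, $v(\xi)\ge7$ and $v(\eta)\ge9$. Lemma~\ref{lem:Omega} gives $k-1=v(\gamma_2(P))=10$, which is false.

\emph{(c) $v(\sigma)\ge3$.} Then $k\equiv13\bmod32$, $v(\Pi)\ge11$ and $P\equiv P_{13}\bmod2^7$. By Lemma~\ref{lem:ab}(2), $\bbe(P)\equiv(32,128)\bmod256$. Write $P'=(\xi',\eta',w_k)$, and put $d_1=\xi-\xi'$ and $d_2=\eta-\eta'$. These are divisible by $2^7$, and $32\mid c'$. Subtracting $\mf E(P',c')$ from $\mf E(P,c)$ therefore gives
\[
\bigl(1-J(P')\bigr)\binom{d_1}{d_2}\equiv\delta\binom{32}{128}\mod2^{10}.
\]
By Lemma~\ref{lem:ab}(1) and (3), the entries of $J(P')$ are even and $8\mid J_{21}(P')$. Recall that $4\mid\delta$. The second row gives $d_2\equiv128\delta\bmod2^{10}$, and the first gives $d_1\equiv32\delta\bmod2^8$. Hence
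\[
d_2+4d_1\equiv256\delta\equiv0\bmod2^{10}.
\]
Moreover, $\eta'+4\xi'\equiv\eta_{13}+4\xi_{13}\equiv0\bmod2^{10}$ by \eqref{vals}. So $v(\eta+4\xi)\ge10$, and Lemma~\ref{lem:Omega} gives $v(\Omega(P))=12$. Since $v(\gamma_1(P))\ge7$, we conclude that $k-1=v(\gamma_2(P))=12$. This contradicts $k\ge17$.

Thus $F_f^\circ=0$ forces $k=9$ or $13$. In these two cases the pullback does vanish, because $S_{k+1}(1)=0$. \qed

\end{document}
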